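# A sharp criterion for pulse stability in layered media, and the O'Doherty–Anstey formula without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marty and Sølna proved that, under long-range assumptions on the covariance, a pulse crossing a randomly layered slab asymptotically keeps its shape and is only delayed. We prove a deterministic two-sided estimate: for every medium with nonnegative compressibility, the distortion of the pulse is comparable to $\min\{1,\|q\|_{H^{-1}}^2\}$, where $q$ is the fluctuation of the medium in wavelength units. It follows that, when the travel times converge, the conclusion of the Marty–Sølna theorem holds if and only if this norm tends to zero in probability. We also prove a pathwise O'Doherty–Anstey theorem. It applies almost surely to every stationary ergodic square-integrable medium in the weak-coupling scaling. For non-Gaussian multifractional media it gives the exact convergence rate, the first correction, the critical amplitude and the limiting pulse at that amplitude.

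## 1. Setting and previous results

We use the model of [MS2]. The pressure solves
$$(1+\ell\,\nu^\varepsilon(z))\,\partial_t^2P=\partial_z^2P,\qquad \ell=\varepsilon^\tau,$$
where $\nu^\varepsilon$ is a random real integrable function supported in $[0,Z]$. A pulse $f(t/\ell)$ enters from the left. Let $a^\varepsilon(s)$ be the transmitted wave at depth $Z$ and time $Z+\ell s$, and let $v^\varepsilon(z)=\int_0^z\nu^\varepsilon$.

**Pulse stability.** Extending [MS1], Marty and Sølna [MS2, Theorem 3.1] proved that
$$a^\varepsilon\Rightarrow f\big(\cdot-\tfrac12V(Z)\big)\tag{1}$$
under three assumptions:

- **(A1)** The finite-dimensional distributions of $v^\varepsilon$ converge to those of a second-order process $V$.
- **(A2)** Away from the diagonal, $\mathbb E\,\nu^\varepsilon(z)\nu^\varepsilon(z')$ is asymptotic to $R(z,z')|z-z'|^{-\gamma(z,z')}$, with continuous $R>0$ and $\gamma\in(0,1)$.
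- **(A3)** Near the diagonal, the covariance obeys an integrable power bound.

Their Theorem 6.1 applies this to non-Gaussian multifractional media. To my knowledge these are the most general results of the form (1). They give no rate and no converse.

**Pulse deformation.** Stronger scattering deforms the pulse, as predicted by O'Doherty and Anstey [OA].

- Clouet and Fouque [CF] proved this for mixing media.
- Berlyand and Burridge [BB] gave an error estimate that depends on the frequency and on the observation time.
- Garnier and Sølna [GS1, GS2] derived the deformation, and a fractional effective equation, for classes of stationary long-range media in the weak-coupling scaling.
- Gomez [Go] proved a three-dimensional paraxial version, in probability, for smooth odd functions of a particular class of Gaussian processes.

**Spectral theory.** Killip, Vişan and Zhang [KVZ] compared the renormalized perturbation determinant of a Schrödinger operator with the $H^{-1}$ norm of the potential. We use that idea in Section 4. Szegő-type theorems and trace formulas for strings are due to Bessonov and Denisov [BD1, BD2] and to Eckhardt and Kostenko [EK]. Those results concern spectral measures and long-time scattering. Here we must also control the phase of the transmission coefficient, uniformly over all media.

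## 2. Results

A *medium* is a real, compactly supported $q\in L^1(\mathbb R)$. It is *physical* if $q\ge-1$, that is, if the compressibility is nonnegative.

Let $\psi$ solve $\psi''+\omega^2(1+q)\psi=0$, with $\psi=e^{i\omega x}$ to the right of the support of $q$. To the left, $\psi=\alpha(\omega)e^{i\omega x}+\beta(\omega)e^{-i\omega x}$, and $1/\alpha$ is the transmission coefficient. With $\hat f(\omega)=\int e^{i\omega s}f(s)\,ds$, put
$$\theta(q)=\frac12\int q,\qquad H_q(\omega)=\frac{e^{-i\omega\theta(q)}}{\alpha(\omega)},\qquad S_qf(s)=\frac1{2\pi}\int e^{-i\omega s}H_q(\omega)\hat f(\omega)\,d\omega .$$
For $q^\varepsilon(x)=\ell\nu^\varepsilon(\ell x)$ we have $\theta(q^\varepsilon)=v^\varepsilon(Z)/2$ and
$$S_{q^\varepsilon}f(s)=a^\varepsilon\big(s+\tfrac12v^\varepsilon(Z)\big).$$
Thus $S_qf$ is the transmitted pulse with the delay removed.

For $y>0$ define
$$Q_q(y)=\frac{y^2}8\iint e^{-2y|x-x'|}q(x)q(x')\,dx\,dx'=\frac{y^3}{4\pi}\int\frac{|\hat q(k)|^2}{k^2+4y^2}\,dk,\qquad N(q)=2Q_q(1).$$
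Then $Q_q$ is nondecreasing in $y$, and $N(q)\asymp\|q\|^2_{H^{-1}}$. In the original variables, Plancherel's theorem gives
$$N_\varepsilon:=N(q^\varepsilon)=\frac14\iint e^{-2|z-z'|/\ell}\nu^\varepsilon(z)\nu^\varepsilon(z')\,dz\,dz'\asymp\frac1{\ell^2}\int_0^\ell\!\!\int_{\mathbb R}|v^\varepsilon(z+h)-v^\varepsilon(z)|^2\,dz\,dh .\tag{2}$$
So $N_\varepsilon$ measures the quadratic variation of the travel time at the scale of one wavelength.

### 2.1 The sharp stability theorem

**Theorem 1.** Let $f\ne0$ be a Schwartz function. There are constants $c_f,C_f>0$, depending only on $f$, with the following properties.

(a) For every medium $q$,
$$\|S_qf-f\|_\infty+\|S_qf-f\|_2^2\le C_f\min\{1,N(q)\}.$$

(b) For every physical medium $q$,
$$\|S_qf-f\|_\infty\ge c_f\min\{1,N(q)\}.$$

In particular, the constants do not depend on the length of the slab or on the size or regularity of $q$.

**Theorem 2.** Let $0\neq f\in L^2(\mathbb R)$ with $\hat f\in L^1$. Assume that the real random variables $v^\varepsilon(Z)$ converge in law to some $V$.

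(a) If $N_\varepsilon\to0$ in probability, then $(v^\varepsilon(Z),a^\varepsilon)\Rightarrow(V,f(\cdot-V/2))$ in $\mathbb R\times C_0(\mathbb R)$.

(b) Conversely, suppose that the media are physical and that $a^\varepsilon\Rightarrow f(\cdot-V/2)$ for the topology of locally uniform convergence. Then $N_\varepsilon\to0$ in probability.

Assumptions (A2) and (A3) imply $|\mathbb E\,\nu^\varepsilon(z)\nu^\varepsilon(z')|\le C|z-z'|^{-\gamma_*}$ for some $\gamma_*<1$ [MS2, Lemma 8.2]. By (2), $\mathbb EN_\varepsilon\le C\ell^{1-\gamma_*}$. Hence Theorem 2(a) contains (1), and for Schwartz $f$ Theorem 1 adds the rate
$$\mathbb E\sup_{s\in\mathbb R}\big|a^\varepsilon(s)-f(s-\tfrac12v^\varepsilon(Z))\big|\le C\ell^{1-\gamma_*}.$$
Theorem 2 assumes no moments, stationarity or covariance asymptotics. By part (b), its condition cannot be weakened for physical media.

### 2.2 A pathwise O'Doherty–Anstey theorem

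Let $g_q(x)=\int_{-\infty}^xe^{-2(x-x')}q(x')\,dx'$. Then $q=g_q'+2g_q$ and $N(q)=\|g_q\|_2^2$. Put
$$\eta(q)=\sup_{j\in\mathbb Z}\|g_q\|_{L^2(j,j+1)}\le N(q)^{1/2}.$$
The condition $\eta\to0$ is of Lindeberg type: no single wavelength of the medium contributes appreciably to $N$.

Let $\mathcal M$ be the set of finite positive measures on the compact interval $[0,\infty]$, and write $\|\rho\|$ for the total mass. For $\omega$ in the upper half-plane $\mathbb C_+$ put
$$F_\rho(\omega)=\int k_t(\omega)\,d\rho(t),\qquad k_t(\omega)=i\omega^3\frac{1+t^2}{t^2-\omega^2},\qquad k_\infty(\omega)=i\omega^3 .$$
Note that $F_\rho(i)=\|\rho\|$.

For $\Psi$ holomorphic on $\mathbb C_+$, we write $\Psi(D)$ for the operator that multiplies $\hat f$ by the boundary value of $\Psi$ (see Lemma 7). In particular $\partial_s^{1+\gamma}:=(-iD)^{1+\gamma}$ is the Weyl derivative. Let $Y=\mathbb Q\cap(0,1]$.

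**Theorem 3.** Let $f\neq0$ be a Schwartz function, and let $q_n$ be media with $\eta(q_n)\to0$.

(a) Suppose $\sup_nN(q_n)<\infty$. Then $S_{q_n}f$ converges locally uniformly if and only if $Q_{q_n}(y)$ converges for every $y\in Y$. In that case $\lim Q_{q_n}(y)=F_\rho(iy)$ for a unique $\rho\in\mathcal M$, and
$$S_{q_n}f\to e^{F_\rho}(D)f .$$
Every $\rho\in\mathcal M$ occurs.

(b) Suppose $0<\Lambda_n\to0$ and $Q_{q_n}(y)/\Lambda_n$ converges for every $y\in Y$. Then the limit is $F_\rho(iy)$ for a unique $\rho\in\mathcal M$, and locally uniformly
$$\Lambda_n^{-1}(S_{q_n}f-f)\to F_\rho(D)f .$$

For example, $d\rho=dt/(1+t^2)$ gives the classical Gaussian spreading. An atom at $0$ gives a time advance, and an atom at $\infty$ gives Airy dispersion.

**Corollary 4.** Let $\xi$ be a measurable stationary ergodic process with $\mathbb E\,\xi(0)^2<\infty$. Let $\nu^\varepsilon(z)=\ell^{-1/2}\xi(z/\ell)$ on $[0,Z]$. Then almost surely, for every Schwartz $f$, $S_{q^\varepsilon}f\to e^F(D)f$ locally uniformly, where
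$$F(\omega)=-\frac{Z\omega^2}{4}\int_0^\infty\mathbb E[\xi(0)\xi(h)]\,e^{2i\omega h}\,dh,\qquad\omega\in\mathbb C_+ .$$

This is the one-dimensional deformation law of [GS1, GS2, Go]. What is new is the almost sure convergence, under ergodicity and a second moment alone.

### 2.3 Non-Gaussian multifractional media

We assume the following.

- $0<\tau<2$, and $\gamma:[0,Z]\to(0,1)$ is Hölder continuous with maximum $\bar\gamma$.
- $\Phi=\sum_{k\ge K}\frac{J_k}{k!}\mathrm{He}_k$ is square integrable for the standard Gaussian law, with Hermite rank $K\ge1$.
- $X^\varepsilon$ is a continuous centered Gaussian process on $[0,Z]$ with variance one and correlation $r^\varepsilon$.
- For some continuous $c>0$ on $[0,Z]^2$,
$$\Big(\frac{|z-z'|}{\varepsilon^2}\Big)^{\frac{\gamma(z)+\gamma(z')}{2K}}r^\varepsilon(z,z')-c(z,z')\to0\quad\text{uniformly as }\frac{|z-z'|}{\varepsilon^2}\to\infty .\tag{3}$$

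For $p\in\mathbb R$ set
$$\nu^\varepsilon(z)=\ell^{(p-1)(1-\gamma(z))/2}\,\varepsilon^{-\gamma(z)}\,\Phi(X^\varepsilon(z)).$$
The scaling of [MS2, Sections 4–6] is $p=1$, with Hurst function $1-\gamma/2$. Smaller $p$ means stronger fluctuations. Put
$$R(z)=\frac{J_K^2}{K!}c(z,z)^K,\qquad\kappa(\gamma)=2^{\gamma-3}\Gamma(1-\gamma),\qquad\Lambda_\varepsilon=\int_0^ZR(z)\,\ell^{p(1-\gamma(z))}\,dz .$$

**Theorem 5.** Let $f\neq0$ be a Schwartz function. The limits in (a) and (b) hold locally uniformly, in probability.

(a) If $p>0$, then
$$\Lambda_\varepsilon^{-1}(S_{q^\varepsilon}f-f)\to\kappa(\bar\gamma)\,\partial_s^{1+\bar\gamma}f .$$

(b) If $p=0$, then $S_{q^\varepsilon}f\to e^F(D)f$, where
$$F(\omega)=\int_0^ZR(z)\,\kappa(\gamma(z))\,(-i\omega)^{1+\gamma(z)}\,dz .$$

(c) If $p<0$ and the media are physical, then $\mathbb P(\|S_{q^\varepsilon}f-f\|_\infty\ge c_f)\to1$.

The media are physical for small $\varepsilon$ if, for instance, $\Phi$ is bounded, $\tau=1$ and $p>-1$.

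## 3. Two lemmas on analytic functions

Write $\omega=x+iy$ and $\langle x\rangle=(1+x^2)^{1/2}$. Define
$$\Omega=\{0<y\le\langle x\rangle^{-2}\},\qquad\|\Psi\|_*=\sup_\Omega\,y\langle x\rangle^{-4}|\Psi(\omega)| .$$

**Lemma 6.** (a) For $\rho\in\mathcal M$ we have $\|F_\rho\|_*\le5\|\rho\|$ and $\|e^{F_\rho}-1\|_*\le5\|\rho\|e^{5\|\rho\|}$.

(b) The values $F_\rho(iy)$, $y\in Y$, determine $\rho$. If $F_{\rho_n}(iy)$ converges for every $y\in Y$, then $\rho_n$ converges weakly to some $\rho\in\mathcal M$, and $F_{\rho_n}\to F_\rho$ pointwise on $\mathbb C_+$.

*Proof.* (a) We claim that
$$\operatorname{Re}k_t(\omega)\le y(1+4|\omega|^2),\qquad|k_t(\omega)|\le\frac{|\omega|^2}{y}(1+4|\omega|^2).\tag{4}$$

Suppose $t\le2|\omega|$. The function
$$\frac{\omega^3}{t^2-\omega^2}=-\omega+\frac{t^2}2\Big(\frac1{t-\omega}-\frac1{t+\omega}\Big)$$
has imaginary part at least $-y$. Also $|t-\omega||t+\omega|\ge y|\omega|$. These two facts give (4).

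Suppose $t\ge2|\omega|$. Then $|t^2-\omega^2|\ge\frac34t^2$, so $|k_t|\le\frac13|\omega|(1+4|\omega|^2)$ and
$$\operatorname{Re}k_t=y(1+t^2)\frac{|\omega|^4+t^2(y^2-3x^2)}{|t^2-\omega^2|^2}\le\frac{20}9\,y\,|\omega|^2\,\frac{1+t^2}{t^2}.$$
This gives (4) again. The case $t=\infty$ follows by continuity.

On $\Omega$ we have $|\omega|\le\langle x\rangle$. Hence $\|F_\rho\|_*\le5\|\rho\|$, and $\operatorname{Re}F_\rho\le5\|\rho\|$ on $\Omega$. Now use $|e^F-1|\le|F|e^{\max(\operatorname{Re}F,0)}$.

(b) With $s=(1+t^2)^{-1}\in[0,1]$ and $0<y\le 1$,
$$y^{-3}F_\rho(iy)=\sum_{m\ge0}(1-y^2)^m\int s^m\,d\rho .$$
So the values on $Y$ determine all moments of $s$, and hence $\rho$. If the values converge, the masses $F_{\rho_n}(i)$ are bounded. The conclusion follows from weak compactness, because $t\mapsto k_t(\omega)$ is continuous on $[0,\infty]$. ∎

The next lemma is a weighted form of the standard construction of boundary values [Hö, §3.1].

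**Lemma 7.** Let $\Psi$ be holomorphic on $\mathbb C_+$ with $\|\Psi\|_*<\infty$. Its boundary value exists and is a tempered distribution, with
$$|\langle\Psi,\varphi\rangle|\le C\|\Psi\|_*\int\langle x\rangle^6\big(|\varphi|+|\varphi'|+|\varphi''|\big)\,dx .\tag{5}$$
For Schwartz $f$, put $\Psi(D)f(s)=\frac1{2\pi}\langle\Psi,e^{-is\,\cdot}\hat f\rangle$.

(a) If $\sup_n\|\Psi_n\|_*<\infty$ and $\Psi_n\to\Psi$ pointwise, then $\Psi_n(D)f\to\Psi(D)f$ locally uniformly.

(b) If $f\ne0$ and $\Psi(D)f=0$, then $\Psi=0$.

*Proof.* Take a smooth $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put
$$\tilde\varphi(x+iy)=(\varphi(x)+iy\varphi'(x))\,\chi(y\langle x\rangle^2).$$
Wherever $\chi'(y\langle x\rangle^2)\ne0$ we have $y\asymp\langle x\rangle^{-2}$. Therefore
$$|\bar\partial\tilde\varphi|\le Cy\langle x\rangle^4(|\varphi|+|\varphi'|+|\varphi''|).$$
For $\varphi\in C_c^\infty$, apply Green's formula to $\Psi(\cdot+ih)\tilde\varphi$ and let $h\downarrow0$. Dominated convergence gives
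$$\langle\Psi,\varphi\rangle:=\lim_{h\downarrow0}\int\Psi(x+ih)\varphi(x)\,dx=2i\iint_\Omega\Psi\,\bar\partial\tilde\varphi\,dx\,dy .$$
This implies (5), and the last integral represents the distribution on Schwartz functions too. Dominated convergence in that integral gives (a).

In (b), the boundary value vanishes on an interval on which $\hat f\neq0$. By the uniqueness theorem for distributional boundary values [Hö, Theorem 3.1.15], this forces $\Psi=0$. ∎

## 4. The transmission coefficient

### 4.1 A dispersion relation

The pair $(\psi,\psi'/\omega)$ solves a linear system whose matrix is $\omega$ times a fixed locally integrable matrix. By Gronwall's inequality, $\alpha$ is entire of exponential type. Differentiating $\frac12e^{-i\omega x}(\psi+\psi'/(i\omega))$ in $x$ gives
$$\alpha(\omega)=1-\frac{i\omega}2\int qe^{-i\omega x}\psi\,dx=1-i\omega\theta(q)+O(\omega^2).$$

For real $t\neq0$, constancy of the Wronskian gives $|\alpha(t)|^2=1+|\beta(t)|^2$. Also $\alpha(-t)=\overline{\alpha(t)}$. So $|H_q|\le1$ on $\mathbb R$, and $u(t):=\log|\alpha(t)|$ is even and nonnegative.

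If $\alpha(\omega)=0$ with $\omega\in\mathbb C_+$, then $\psi\in H^1(\mathbb R)$ and
$$\int|\psi'|^2=\omega^2\int(1+q)|\psi|^2 .$$
So the zeros in $\mathbb C_+$ have the form $iy_j$, listed with multiplicity. There are none if $q$ is physical.

We need the following form of the Kramers–Kronig relation.

**Lemma 8.** The measure $d\sigma_q=\dfrac2\pi\dfrac{u(t)}{t^2(1+t^2)}\,dt$ on $(0,\infty)$ is finite. The function $F_{\sigma_q}$ extends holomorphically across $\mathbb R$, and
$$H_q(\omega)=e^{F_{\sigma_q}(\omega)}\prod_j\frac{1-i\omega/y_j}{1+i\omega/y_j}\,e^{2i\omega/y_j},\tag{6}$$
$$\frac{\operatorname{Re}F_{\sigma_q}(\omega)}{y}=\frac1\pi\int_{\mathbb R}u(t)\Big(\frac1{t^2}-\frac1{|t-\omega|^2}\Big)dt .\tag{7}$$

*Proof.* Since $1/H_q=1+O(\omega^2)$, Hadamard's theorem gives
$$1/H_q=\prod_\zeta(1-\omega/\zeta)e^{\omega/\zeta},\qquad\sum_\zeta|\zeta|^{-3/2}<\infty .$$
Replace each zero $iy_j$ by $-iy_j$, so that all the points $\zeta$ lie in the lower half-plane. For these modified points put
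$$G=\sum_\zeta G_\zeta,\qquad G_\zeta(\omega)=\log(1-\omega/\zeta)+\omega/\zeta,\qquad G_\zeta(0)=0.$$
Then $G$ is holomorphic near the closed upper half-plane, and $\operatorname{Re}G=u$ on $\mathbb R$. Moreover (6) holds with $-G$ in place of $F_{\sigma_q}$.

Each $G_\zeta/\omega^2$ belongs to the Hardy space $H^2(\mathbb C_+)$. Hence
$$\frac{G_\zeta(\omega)}{\omega^2}=\frac1{\pi i}\int\frac{\operatorname{Re}G_\zeta(t)}{t^2(t-\omega)}\,dt .$$
By scaling,
$$\int|\operatorname{Re}G_\zeta(t)|\,|t|^{-5/2}dt\le C|\zeta|^{-3/2}.$$
The constant is independent of $\arg\zeta$, because $|1-t/\zeta|\ge\big|1-|t/\zeta|\big|$. Since $|t-\omega|\ge c_\omega|t|^{1/2}$, we may sum over $\zeta$. This shows that $\sigma_q$ is finite and that
$$-G(\omega)=\frac{i\omega^2}\pi\int\frac{u(t)}{t^2(t-\omega)}\,dt .$$
As $u$ is even, the right side equals $F_{\sigma_q}(\omega)$. Taking real parts and using $\frac{\omega^2}{t^2(t-\omega)}=\frac1{t-\omega}-\frac1t-\frac\omega{t^2}$ gives (7). ∎

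### 4.2 Imaginary frequencies

For $y>0$ let
$$A_y=y^2(-\partial^2+y^2)^{-1/2}\,q\,(-\partial^2+y^2)^{-1/2}.$$
This is a self-adjoint trace class operator on $L^2(\mathbb R)$. The kernel of $(-\partial^2+y^2)^{-1}$ is $e^{-y|x-x'|}/(2y)$, so
$$\operatorname{tr}A_y=y\theta(q),\qquad\operatorname{tr}A_y^2=2Q_q(y).$$

The Jost–Pais formula ([JP]; [Si, Chapter 5]) identifies the reciprocal transmission coefficient of a Schrödinger operator with its perturbation determinant. For the potential $y^2q$ at energy $-y^2$, it states that $\alpha(iy)=\det(I+A_y)$. In terms of the eigenvalues $\lambda$ of $A_y$,
$$1/H_q(iy)=\prod_\lambda(1+\lambda)e^{-\lambda}.\tag{8}$$

If $q$ is physical, then $I+A_1\ge0$ and $\alpha(i)\ne0$. So every eigenvalue of $A_1$ exceeds $-1$. For $\lambda>-1$ we have $\lambda-\log(1+\lambda)\ge\lambda^2/(2+2|\lambda|)$. Hence (6) and (8) give
$$\|\sigma_q\|=\log H_q(i)\ge\frac{N(q)}{2+2\sqrt{N(q)}}\qquad(q\text{ physical}).\tag{9}$$

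**Proposition 9.** Let $q$ be any medium with $\eta=\eta(q)\le\frac1{16}$, and put $N=N(q)$. There is $\rho_q\in\mathcal M$ such that $F_{\rho_q}$ is continuous up to $\mathbb R$, $\operatorname{Re}F_{\rho_q}\le0$ on $\mathbb R$, and
$$\|\rho_q\|\le N,\qquad|F_{\rho_q}(iy)-Q_q(y)|\le6\eta N\quad(0<y\le1),\tag{10}$$
$$|H_q(t)-e^{F_{\rho_q}(t)}|\le4\eta N|t|^5\quad(t\in\mathbb R).\tag{11}$$

*Proof.* For $\phi\in H^1(\mathbb R)$,
$$\int q|\phi|^2=2\int g_q\,\big(|\phi|^2-\operatorname{Re}\bar\phi\phi'\big).$$
On a unit interval $I$ we have $\|\phi\|_{L^\infty(I)}^2\le2\|\phi\|^2_{H^1(I)}$. Applying Cauchy–Schwarz on each $(j,j+1)$ and summing gives $\big|\int q|\phi|^2\big|\le4\eta\|\phi\|_{H^1}^2$. Therefore
$$\|A_y\|\le4\eta\max(1,y^2).\tag{12}$$
By (8), $-1$ is an eigenvalue of each $A_{y_j}$. So (12) gives $y_j^{-2}\le4\eta\le\frac14$.

Put $m=\frac23\sum_jy_j^{-3}$ and $\rho_q=\sigma_q+m\,\delta_\infty$. On $\mathbb R$ we have $\operatorname{Re}F_{\rho_q}=-u\le0$. For $\omega$ real, and for $\omega=iy$ with $0<y\le1$, formula (6) reads $H_q=e^{F_{\rho_q}+E}$, where
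$$E(\omega)=2i\sum_j\Big(\frac\omega{y_j}-\arctan\frac\omega{y_j}-\frac{\omega^3}{3y_j^3}\Big)=-2i\sum_j\int_0^{\omega/y_j}\frac{s^4\,ds}{1+s^2}.$$
In both cases
$$|E(\omega)|\le\tfrac8{15}|\omega|^5\sum_jy_j^{-5}\le4\eta\|\rho_q\||\omega|^5 .\tag{13}$$
The function $E$ is purely imaginary on $\mathbb R$ and real at the points $iy$.

For $|\lambda|\le\frac14$ we have $|\lambda-\log(1+\lambda)-\lambda^2/2|\le|\lambda|^3/2$. For $y\le1$, (8) and (12) therefore give
$$|\log H_q(iy)-Q_q(y)|\le4\eta Q_q(y)\le2\eta N .$$
Together with (13), this yields
$$|F_{\rho_q}(iy)-Q_q(y)|\le2\eta N+4\eta\|\rho_q\| .$$
At $y=1$ we obtain $\frac34\|\rho_q\|\le\frac58N$. Now (10) follows, and (11) follows from (13). ∎

## 5. Upper bounds and limit theorems

**Proof of Theorem 1(a).** If $N=N(q)>1/256$, the bound follows from $|H_q|\le1$. Otherwise $\eta(q)\le1/16$, and by (11) we may replace $H_q$ by $e^{F_{\rho_q}}$.

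Put $\Psi=1-e^{F_{\rho_q}}$. Lemma 6 gives $\|\Psi\|_*\le CN$. On $\mathbb R$ we have $|1-\Psi|\le1$, and hence $|\Psi|^2\le2\operatorname{Re}\Psi$. Applying (5) to translates of a fixed nonnegative bump function gives
$$\int_j^{j+1}|\Psi|^2\le2\int_j^{j+1}\operatorname{Re}\Psi\le C\langle j\rangle^6N .\tag{14}$$
This proves the $L^2$ bound.

For $s\le0$ we have $\|e^{-i\omega s}\Psi\|_*\le\|\Psi\|_*$. So (5) gives
$$\Big|\int e^{-its}\Psi(t)\hat f(t)\,dt\Big|\le C_fN\qquad\text{uniformly in }s\le0.$$
For $s\ge0$ write $\Psi=2\operatorname{Re}\Psi-\bar\Psi$ on $\mathbb R$. The first term contributes at most $C_fN$, by (14) and $\operatorname{Re}\Psi\ge0$. The second contributes, up to sign, the complex conjugate of $\int e^{its}\Psi\,\overline{\hat f}\,dt$. This is bounded exactly as in the case $s\le0$. ∎

**Proof of Theorem 2(a).** By (11), (14) and $|H_q|\le1$, every medium satisfies $\int_{-M}^M|H_q-1|^2\le C_MN(q)$. Hence
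$$\|a^\varepsilon-f(\cdot-\tfrac12v^\varepsilon(Z))\|_\infty\le C_M'N_\varepsilon^{1/2}\|f\|_2+\frac1\pi\int_{|t|>M}|\hat f| .$$
Since $M$ is arbitrary, the left side tends to zero in probability. The map $v\mapsto f(\cdot-v/2)$ is continuous from $\mathbb R$ into $C_0(\mathbb R)$. The result follows from the continuous mapping theorem and Slutsky's lemma. ∎

**Proof of Theorem 3.** We treat (b) together with the "if" part of (a), taking $\Lambda_n=1$ in the latter case.

Since $1\in Y$, we have $N(q_n)=O(\Lambda_n)$. Hence $\eta(q_n)N(q_n)=o(\Lambda_n)$. By (10) and Lemma 6(b), $\rho_{q_n}/\Lambda_n$ converges weakly to the unique $\rho$ with $F_\rho(iy)=\lim Q_{q_n}(y)/\Lambda_n$ on $Y$.

Put $\Psi_n=(e^{F_{\rho_{q_n}}}-1)/\Lambda_n$. By (11), uniformly on $\mathbb R$,
$$\Lambda_n^{-1}(S_{q_n}f-f)=\Psi_n(D)f+o(1).$$
By Lemma 6(a), $\|\Psi_n\|_*$ is bounded. The functions $\Psi_n$ converge pointwise to $e^{F_\rho}-1$ in case (a), and to $F_\rho$ in case (b). Lemma 7(a) gives the stated limits.

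For the "only if" part, recall that $0\le Q_{q_n}(y)\le N(q_n)/2$ on $Y$. Consider two subsequences along which these numbers converge for all $y\in Y$, with associated measures $\rho$ and $\rho'$. By what we have proved, $(e^{F_\rho}-e^{F_{\rho'}})(D)f=0$. Lemma 7(b) gives $e^{F_\rho}=e^{F_{\rho'}}$. Both exponents are real on the imaginary axis, so the two limits agree.

Finally, let $\rho=\sum_jm_j\delta_{t_j}$ be a finite sum with distinct $t_j\in(0,\infty)$. Take
$$q_n(x)=4n^{-1/2}\,1_{[0,n]}(x)\sum_j\sqrt{m_j(1+t_j^2)}\,\cos(2t_jx).$$
Then $\eta(q_n)\to0$. The autocorrelations $\int q_n(x)q_n(x+h)\,dx$ converge boundedly to $8\sum_jm_j(1+t_j^2)\cos(2t_jh)$. Hence $Q_{q_n}(y)\to F_\rho(iy)$. Such measures are weakly dense in $\mathcal M$, so a diagonal argument shows that every $\rho$ occurs. ∎

**Proof of Corollary 4.** Here $q^\varepsilon=\sqrt\ell\,\xi\,1_{[0,L]}$ with $L=Z/\ell$. Thus
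$$Q_{q^\varepsilon}(y)=\frac{y^2}4\int_0^\infty C_L(h)e^{-2yh}\,dh,\qquad C_L(h)=\frac ZL\int_0^{(L-h)_+}\xi(x)\xi(x+h)\,dx .$$
By the theorems of Birkhoff and Fubini, almost surely $C_L(h)\to Z\,\mathbb E[\xi(0)\xi(h)]$ for $h=0$ and for almost every $h$. Since $|C_L(h)|\le C_L(0)$, dominated convergence gives $Q_{q^\varepsilon}(y)\to F(iy)$ for all $y>0$.

The convergence of $n^{-1}\int_0^n\xi^2$ also gives $\int_n^{n+1}\xi^2=o(n)$. Therefore
$$\eta(q^\varepsilon)^2\le\|g_{q^\varepsilon}\|_\infty^2\le C\ell\max_{0\le j\le L}\int_j^{j+1}\xi^2\to0 .$$
Theorem 3(a) applies, and $F_\rho=F$ by the identity theorem. ∎

## 6. Rigidity and the converse statements

The converse statements cannot be proved perturbatively, because there is no a priori bound on $N(q)$. Knowing that $H_q$ is close to $1$ on part of the real axis controls its phase only modulo $2\pi$. We overcome this with a concavity property of (7) and a continuity argument over scales.

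Let $B(x_0,r)$ be the closed disc with center $x_0+ir$ and radius $r/2$.

**Lemma 10.** There are absolute constants $C_0\ge1$ and $\kappa_0\in(0,1)$ with the following property. Let $q$ be physical, $d,x_0\in\mathbb R$, $r>0$ and $0<\delta<1$. Put $U(\omega)=e^{i\omega d}H_q(\omega)$. Suppose that

- $|U-1|\le\frac12$ on $B(x_0,r)$;
- $|U-1|\le\delta$ on a subset of $[x_0-r,x_0+r]$ of measure at least $r$.

Then $|U-1|\le C_0\delta^{\kappa_0}$ on $B(x_0,r)$.

*Proof.* By Lemma 8, $U$ is holomorphic and zero-free on the closed upper half-plane, and
$$w(\omega):=\frac{\log|U(\omega)|}y=-d+\frac1\pi\int u(t)\Big(\frac1{t^2}-\frac1{|t-\omega|^2}\Big)dt .$$
Use the coordinates $\xi_1=x-x_0$ and $\xi_2=|\omega-x_0|^2$. They map $\mathbb C_+$ onto the convex set $\{\xi_2>\xi_1^2\}$. In these coordinates
$$|t-\omega|^2=(t-x_0)^2-2(t-x_0)\xi_1+\xi_2$$
is positive and affine, so its reciprocal is convex. Since $u\ge0$, the function $w$ is concave in $(\xi_1,\xi_2)$.

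Consequently $w$ lies below its tangent plane at $\omega_0=x_0+ir$:
$$w(\omega)\le w(\omega_0)+\partial_xw(\omega_0)\,(x-x_0)+\partial_yw(\omega_0)\,\frac{|\omega-x_0|^2-r^2}{2r}.$$
The harmonic function $\log|U|$ is bounded in absolute value by $\log2$ on $B(x_0,r)$. The interior gradient estimate gives $|w(\omega_0)|\le C/r$ and $|\nabla w(\omega_0)|\le C/r^2$. Therefore $\log|U|=yw\le C$ throughout the half-disc $\{|\omega-x_0|<2r,\ y>0\}$, with $C$ absolute.

In this half-disc, consider the harmonic measure of the boundary set on which $|U-1|\le\delta$. Seen from any point of $B(x_0,r)$, it is at least an absolute constant $\kappa_0>0$. Indeed, after scaling to $x_0=0$ and $r=1$, the Poisson kernel is continuous and positive on the compact set $B(0,1)\times[-1,1]$. The two-constants theorem, applied to $U-1$, completes the proof. ∎

**Proposition 11.** Let $q_n$ be physical media, $0\ne f\in L^2$, and $d\in\mathbb R$. Suppose that $S_{q_n}f\to f(\cdot+d)$ weakly in $L^2$. Then $\|\sigma_{q_n}\|\to d$. In particular $d\ge0$, and if $d=0$ then $N(q_n)\to0$.

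*Proof.* Put $U_n=e^{i\omega d}H_{q_n}$. Since $\|S_{q_n}f\|_2\le\|f\|_2$, the weak convergence is strong. Thus
$$\int|U_n-1|^2|\hat f|^2\to0.$$
By the Lebesgue density theorem, there is a bounded open interval $I$ with $|I\cap\{\hat f=0\}|<|I|/100$. Put $r_0=|I|/3$.

Fix $\delta>0$ with $C_0\delta^{\kappa_0}<\frac12$. For large $n$, the set $E_n=\{t\in I:|U_n(t)-1|>\delta\}$ has measure at most $|I|/50$. By the Hardy–Littlewood inequality, the centered maximal function of $1_{E_n}$ exceeds $\frac12$ on a set of measure at most $6|E_n|<|I|/3$. So some $x_n$ in the middle third of $I$ satisfies
$$|E_n\cap[x_n-r,x_n+r]|\le r\qquad\text{for all }r>0 .$$
By continuity of $U_n$, we also have $|U_n(x_n)-1|\le\delta$.

The function $m(r)=\max_{B(x_n,r)}|U_n-1|$ is continuous on $[0,r_0]$, and $m(0)\le\delta\le C_0\delta^{\kappa_0}$. By Lemma 10 it takes no value in $(C_0\delta^{\kappa_0},\frac12]$. Hence $m(r_0)\le C_0\delta^{\kappa_0}$.

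Letting $\delta$ tend to zero slowly with $n$, we obtain points $x_n\in I$ with $\max_{B(x_n,r_0)}|U_n-1|\to0$. Every subsequence has a further subsequence along which $x_n$ converges. Along it,
$$\operatorname{Re}F_{\sigma_{q_n}}(\omega)\to d\operatorname{Im}\omega\quad\text{on a fixed open disc in }\mathbb C_+ .\tag{15}$$

Suppose $\|\sigma_{q_n}\|\to\infty$ along a further subsequence. Then a weak limit point $\rho$ of $\sigma_{q_n}/\|\sigma_{q_n}\|$ has $\operatorname{Re}F_\rho=0$ on the disc, and hence on $\mathbb C_+$. This contradicts $F_\rho(i)=1$.

So the masses are bounded. By (15), every weak limit point $\rho$ of $\sigma_{q_n}$ satisfies $\operatorname{Re}F_\rho=d\operatorname{Im}\omega$ on the disc, and hence on $\mathbb C_+$. Evaluating at $i$ gives $\|\rho\|=d$. Thus $\|\sigma_{q_n}\|\to d$ along the whole sequence. The last assertion follows from (9). ∎

**Proof of Theorem 1(b).** Suppose the bound fails. Then there are physical media $q_n$ with $N_n=N(q_n)>0$ and
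$$\|S_{q_n}f-f\|_\infty=o(\min\{1,N_n\}).$$
The sequence $S_{q_n}f$ is bounded in $L^2$ and converges uniformly to $f$, so it converges weakly. Proposition 11 gives $N_n\to0$, and hence $\eta(q_n)\to0$.

Pass to a subsequence along which $Q_{q_n}(y)/N_n$ converges on $Y$. Theorem 3(b), with $\Lambda_n=N_n$, gives a measure $\rho$ with $F_\rho(i)=\frac12$ and $F_\rho(D)f=0$. This contradicts Lemma 7(b). ∎

**Proof of Theorem 2(b).** Give $C(\mathbb R)$ the topology of locally uniform convergence. Along any sequence $\varepsilon\to0$, the triples $(\theta(q^\varepsilon),a^\varepsilon,N_\varepsilon)$ are tight in the Polish space $\mathbb R\times C(\mathbb R)\times[0,\infty]$.

The map $t\mapsto f(\cdot-t)$ is continuous and injective, so it has a Borel inverse on its image. Every subsequential limit in law can therefore be written as $(\theta,f(\cdot-\theta'),N)$, where both $\theta$ and $\theta'$ have the law of $V/2$.

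By the portmanteau theorem, this limit lies almost surely in the closure of the deterministic set
$$\big\{\big(\theta(q),\ S_qf(\cdot-\theta(q)),\ N(q)\big):\ q\text{ physical}\big\}.$$
For such a point there are physical media $q_n$ with $N(q_n)\to N$ and $S_{q_n}f\to f(\cdot+\theta-\theta')$ locally uniformly, hence weakly in $L^2$. Proposition 11 shows that $\theta\ge\theta'$, and that $N=0$ when $\theta=\theta'$.

The nonnegative variable $\arctan\theta-\arctan\theta'$ has mean zero, because $\theta$ and $\theta'$ have the same law. So $\theta=\theta'$ and $N=0$ almost surely. Hence $N_\varepsilon\to0$ in probability. ∎

## 7. Proof of Theorem 5

Write $\Lambda=\Lambda_\varepsilon$. The main step is to show that, for each fixed $y>0$,
$$Q_{q^\varepsilon}(y)=\int_0^ZR(z)\,\ell^{p(1-\gamma(z))}\,\kappa(\gamma(z))\,y^{1+\gamma(z)}\,dz+o_{\mathbb P}(\Lambda).\tag{16}$$

**Step 1: rescaling.** Put $L=Z/\ell$, $\delta=\varepsilon^2/\ell\to0$ and $\gamma_x=\gamma(\ell x)$. On $[0,L]$,
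$$q^\varepsilon(x)=b(x)\Phi(X^\varepsilon(\ell x)),\qquad b(x)=W(x)\delta^{-\gamma_x/2},\qquad W(x)=\ell^{\frac12+\frac p2(1-\gamma_x)} .$$
Also $\Lambda=\int_0^LR(\ell x)W(x)^2dx\asymp\int_0^LW^2$.

Hölder continuity of $\gamma$ gives
$$|\log W(x)-\log W(x')|\le o(1)\,(1+|x-x'|).\tag{17}$$
Thus $W\ge\frac12\sup W$ on an interval whose length tends to infinity. It follows that
$$\sup W^2=o(\Lambda).\tag{18}$$

Put $r(x,x')=r^\varepsilon(\ell x,\ell x')$ and $\Theta(h)=\max(|h|^{-\min\gamma},|h|^{-\bar\gamma})$. From (3) and $|r|\le1$,
$$B(x,x'):=b(x)b(x')|r(x,x')|^K\le CW(x)W(x')\Theta(x-x').\tag{19}$$
For fixed $h>0$, (3) and (17) give, uniformly in $x\in[0,L-h]$,
$$r(x,x+h)\to0,\qquad\frac{J_K^2}{K!}\,b(x)b(x+h)\,r(x,x+h)^K=W(x)^2\big(R(\ell x)h^{-\gamma_x}+o(1)\big).\tag{20}$$

**Step 2: expectations.** Split $q^\varepsilon=q^0+q^1$, where $q^0$ comes from the $K$th Hermite term of $\Phi$. The covariance of $q^0$ is $\frac{J_K^2}{K!}b(x)b(x')r(x,x')^K$. That of $q^1$ is bounded in absolute value by $CB(x,x')|r(x,x')|$. For $i=0,1$,
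$$\mathbb EQ_{q^i}(y)=\frac{y^2}4\int_0^\infty e^{-2yh}\int_0^{(L-h)_+}\mathbb E[q^i(x)q^i(x+h)]\,dx\,dh .$$
By (19) and Cauchy–Schwarz, the inner integral is at most $C\Lambda\Theta(h)$ in absolute value.

Divide by $\Lambda$ and apply dominated convergence, using (18), (20) and the identity
$$\frac{y^2}4\int_0^\infty h^{-\gamma}e^{-2yh}\,dh=\kappa(\gamma)y^{1+\gamma}.$$
We find that $\mathbb EQ_{q^0}(y)$ equals the integral in (16) up to $o(\Lambda)$, and that $\mathbb EQ_{q^1}(y)=o(\Lambda)$.

**Step 3: variance.** By the diagram formula [Ja, Chapter 3], the expectation of a product of four $K$th Hermite polynomials of jointly Gaussian standard variables is a sum over $K$-regular loopless multigraphs on four vertices. In such a graph, opposite edges have equal multiplicity. The terms are therefore constant multiples of
$$(r_{12}r_{34})^i(r_{13}r_{24})^j(r_{14}r_{23})^k,\qquad i+j+k=K,$$
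where $r_{mn}=r(x_m,x_n)$. The term $i=K$ cancels in the variance of $Q_{q^0}(y)$.

Let $d\pi=e^{-2y|x_1-x_2|-2y|x_3-x_4|}dx_1\cdots dx_4$ on $[0,L]^4$, and put
$$I_0=\int B_{12}B_{34}\,d\pi,\qquad I_1=\int B_{13}B_{24}\,d\pi=\int B_{14}B_{23}\,d\pi .$$
Hölder's inequality gives
$$\operatorname{Var}Q_{q^0}(y)\le C\sum_{i=0}^{K-1}I_0^{i/K}I_1^{1-i/K}.$$
By (19), $I_0\le C\Lambda^2$.

To bound $I_1$, note that (17) gives $W(x_2)\le2W(x_1)e^{y|x_1-x_2|}$ for small $\varepsilon$, and likewise for $x_4$ and $x_3$. Since $\Theta\in L^1+L^\infty$, we can integrate out $x_2$ and $x_4$. For every $M>0$ this gives
$$I_1\le C\iint W(x_1)^2W(x_3)^2\Theta(x_1-x_3)\,dx_1dx_3\le C\Lambda\,\sup W^2\int_{-M}^M\Theta+C\Theta(M)\Lambda^2 .$$
By (18), and because $\Theta(M)\to0$ as $M\to\infty$, we get $I_1=o(\Lambda^2)$. Hence $\operatorname{Var}Q_{q^0}(y)=o(\Lambda^2)$.

The map $q\mapsto Q_q(y)^{1/2}$ is a seminorm. So Steps 2 and 3 prove (16).

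**Step 4: the three regimes.** Convergence in probability can be checked along almost surely convergent subsequences, and $Y$ is countable. So Theorem 3 applies to limits in probability.

*Case $p>0$.* Here $\Lambda\to0$, and (16) gives $\eta(q^\varepsilon)^2\le N_\varepsilon\to0$ in probability. The probability measures $\Lambda^{-1}R(z)\ell^{p(1-\gamma(z))}dz$ concentrate near the set $\{\gamma=\bar\gamma\}$. Hence $Q_{q^\varepsilon}(y)/\Lambda\to\kappa(\bar\gamma)y^{1+\bar\gamma}$ in probability. Theorem 3(b) and the identity theorem give (a).

*Case $p=0$.* By (16), $Q_{q^\varepsilon}(y)\to F(iy)$ in probability. It remains to show that $\eta(q^\varepsilon)\to0$ in probability.

Here $W^2=\ell$, so (19) gives $\sup_x\mathbb E\,g_{q^0}(x)^2\le C\ell$. The variable $g_{q^0}(x)$ belongs to the $K$th Wiener chaos, on which the $L^4$ and $L^2$ norms are equivalent [Ja, Chapter 5]. Therefore
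$$\mathbb E\,\eta(q^0)^4\le\int\mathbb E\,g_{q^0}^4\,dx\le C\ell\,\mathbb EN(q^0)\to0 .$$
Finally, $\eta(q^\varepsilon)\le\eta(q^0)+N(q^1)^{1/2}$, and $\mathbb EN(q^1)\to0$ by Step 2. Theorem 3(a) gives (b).

*Case $p<0$.* Here $\Lambda\to\infty$, so (16) gives $N_\varepsilon\to\infty$ in probability. Theorem 1(b) gives (c). ∎
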